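\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Poi}{\mathrm{Poisson}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\toD}{\overset{D}{\rightarrow}}

\title{Limit Laws for Trivalent Maps and Linear Lambda Terms\\ by Direct Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bodini, Singh and Zeilberger determined the limit laws of four parameters of random maps of
unrestricted genus and of the matching $\lambda$-terms: loops and identity-subterms, bridges and
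closed subterms, vertices of degree 1 and free variables, vertices of degree 2 and unused
abstractions. Their proofs analyse divergent generating functions. We derive all four laws from
explicit product formulas and one inequality, $|t_m/t_{m-1}-6m|\le 1$, where $t_m$ counts closed
linear terms with $m$ applications. The argument also gives an error bound $O(1/n)$ in total
variation for the two Poisson laws, and shows that the centring of the last Gaussian law needs a
second term.
\end{abstract}

\tableofcontents

\section{Introduction}

Linear $\lambda$-terms encode rooted trivalent maps, so each statistic of one family is also a
statistic of the other. This paper gives short proofs of the limit laws for four such statistics,
which form the main result of Bodini, Singh and Zeilberger~\cite{BSZ}.

\subsection{Motivation and main results}

The size of a map is its number of edges, and the size of a term is its number of subterms. Put
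\[
\alpha_n=(2n)^{1/3},\qquad \beta_n=\tfrac12(2n)^{2/3}.
\]
Table~\ref{tab} lists the laws to be proved, for a uniformly random object of size $n\to\infty$.
In its first two rows $n\equiv2\pmod 3$, since other sizes do not occur. An entry $\Nor(a_n,b_n)$
says that the parameter $X_n$ satisfies
\begin{equation}\label{eq:meaning}
\frac{X_n-a_n}{\sqrt{b_n}}\toD\Nor(0,1),\qquad \E X_n=a_n+o\bigl(\sqrt{b_n}\bigr),\qquad
\Var X_n\sim b_n .
\end{equation}
The laws hold for unrooted maps as well.

\begin{table}[h]
\centering\footnotesize
\begin{tabular}{@{}llll@{}}
\toprule
Counted in rooted maps & Counted in $\lambda$-terms & Limit law & Theorem\\
\midrule
Loops (trivalent) & Identity-subterms (closed linear) & $\Poi(1)$ & \ref{thm:loops}\\
Internal bridges (trivalent) & Closed proper subterms (closed linear) & $\Poi(1)$ & \ref{thm:bridges}\\
Degree 1 vertices ($(1,3)$-valent) & Free variables (linear, up to exchange) & $\Nor(\alpha_n,\alpha_n)$ & \ref{thm:free}\\
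Degree 2 vertices ($(2,3)$-valent) & Unused abstractions (closed affine) & $\Nor(\beta_n-\frac{\alpha_n}3,\beta_n)$ & \ref{thm:unused}\\
\bottomrule
\end{tabular}
\caption{The four limit laws.}\label{tab}
\end{table}

The last row needs a comment. In~\cite{BSZ} (we refer throughout to the 2021 arXiv version),
$\beta_n$ is displayed as both centre and variance. The mean and variance are indeed equivalent to
$\beta_n$, and the standardised variable is asymptotically standard normal. However, $\alpha_n/3$
has the order of the standard deviation, so centring at $\beta_n$ itself gives the limit
$\Nor(-\sqrt2/3,1)$. We prove all these statements. The term $-\alpha_n/3$ does appear in an informal
calculation in~\cite[\S4.3]{BSZ}.

The proofs rest on three observations.
\begin{enumerate}
\item Free variables can be pruned from a linear term one at a time, which gives a product formula
for the number of open terms. Replacing identity-subterms by variables turns \emph{the same formula}
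into one for the factorial moments of the number of loops.
\item Cutting a term at a closed subterm leaves two closed terms. As $t_m$ grows factorially,
closed proper subterms other than the identity are rare, and the law of bridges is that of loops.
\item In the last two rows the number of objects with parameter $k$ is explicit in terms of the
$t_m$. Ratios of consecutive values show that the parameter is close to a Poisson variable of large
mean, conditioned on its residue modulo 3.
\end{enumerate}
Two outside results are used to prove Table~\ref{tab}. One is the bijection between terms and maps,
which serves only to translate statements. The other is the continuity theorem for moment
generating functions. No result of~\cite{BSZ} is used, and no asymptotic formula for $t_m$.

\subsection{Related work}

The bijection is due to Bodini, Gardy and Jacquot~\cite{BGJ}, and was extended to open terms by
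Zeilberger~\cite{Z}. In~\cite{BSZ} the Poisson laws come from a moment-pumping schema for
differential equations. For bridges this takes several decompositions of one-hole contexts and an
induction over all derivatives of a rational differential equation. The Gaussian laws come from
saddle-point estimates for disconnected maps, transferred to connected maps by a bivariate version
of Bender's theorem. None of these steps is needed below. We know of no later proof of the four
laws. We do take two ideas from~\cite[\S4]{BSZ}: the description of affine terms as subdivided
linear terms, and the suggestion of a Poisson approximation for vertices of degree 1.

The work closest to ours in method is Bodini's recent study of depths in linear terms~\cite{B}.
Our Lemma~\ref{lem:graft} is his grafting identity~\cite[Theorem~2.4]{B}, a form of R\'emy's leaf
insertion~\cite{R}. Related expansions of terms occur in~\cite{BGGJ}. The estimates of our
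Lemma~\ref{lem:growth} are essentially those of~\cite[Lemma~3.4]{B}, where small indices are checked
by computation. We prove both lemmas in full, the second by a log-convexity induction that needs no
such check. Our contribution is the derivation of Table~\ref{tab} from them.

Other ingredients are classical. Counting small configurations by factorial moments and discarding
larger ones by a first moment is standard for random regular graphs, and the $\Poi(1)$ law for
loops is well known in the cubic configuration model~\cite{Bol,Wor}. On terms, one avoids that
model's conditioning on connectivity and its sum over vertex subsets. Pruning to a trivalent core
goes back to Wright~\cite{Wri}. Bassino, Nicaud and Weil~\cite{BNW} use a similar reduction for
subgroups of the modular group, whose statistics are also studied by M\"uller and
Schlage-Puchta~\cite{MS}. Obtaining a Gaussian law from ratios of consecutive probabilities is the
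textbook approach to the de Moivre--Laplace theorem~\cite[Ch.~VII]{F}.

\section{Definitions and basic tools}

\subsection{Graphs and maps}\label{sec:maps}

A \emph{map} is a finite connected graph, possibly with loops and multiple edges, with a cyclic
order on the half-edges at each vertex. Maps are taken up to isomorphism. A \emph{$(1,3)$-map} has
all degrees in $\{1,3\}$, and $(2,3)$-maps and trivalent maps are defined likewise.

A map may be rooted at a half-edge or at a \emph{leaf}, that is, a vertex of degree 1. To pass from
the first convention to the second, subdivide the root edge and attach a root leaf to the new
vertex, on the left of the root half-edge. We call this \emph{planting}. For $n\ge1$, it is a
bijection from half-edge-rooted maps with $n$ edges to leaf-rooted maps with $n+2$ edges in which
the neighbour of the root is trivalent. It preserves the degrees of the old vertices. In the first
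two rows of Table~\ref{tab}, a rooted trivalent map is a leaf-rooted $(1,3)$-map with no other
leaf, and a bridge is \emph{internal} if it does not meet the root. In the last row, maps are
rooted at a half-edge.

Unrooted maps are counted in~\cite{BSZ} with labelled half-edges, which gives a map $M$ a weight
proportional to $1/|\mathrm{Aut}\,M|$. We do the same. Automorphisms act freely on half-edges, so
$M$ has $2n/|\mathrm{Aut}\,M|$ half-edge rootings. A random unrooted map is therefore a uniform
half-edge-rooted map with its root forgotten. Remark~\ref{rem:sym} shows that equal weights give
the same results.

\subsection{$\lambda$-Calculus}

A \emph{term} is a variable $x$, an application $(s\,t)$, or an abstraction $\lambda x.t$. Its
\emph{subterms} are the nodes of its syntax tree, each with the subtree below it. A term is
\emph{closed} if it has no free variable. It is \emph{linear} if each variable, free or bound, is
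used exactly once, and \emph{affine} if each is used at most once. An abstraction that binds no
occurrence is \emph{unused}. An \emph{identity-subterm} is a subterm $\lambda x.x$. We identify
terms that differ by renaming variables, free ones included; this is the meaning of ``up to
exchange''.

Hang the syntax tree of a linear term from a new root leaf, and merge each bound variable with the
abstraction that binds it, using a fixed convention for the cyclic orders. The result has one edge
for each subterm. By~\cite{BGJ,Z}:
\begin{quote}
\emph{This is a bijection from linear terms of size $n$ with $k$ free variables to leaf-rooted
$(1,3)$-maps with $n$ edges and $k$ non-root leaves.}
\end{quote}
A loop arises exactly when a variable is the child of its binder, so loops correspond to
identity-subterms. In a closed term, the edges of the non-variable subterms form a spanning tree.
The tree edge above a subterm $s$ is a bridge exactly when no variable of $s$ is bound outside $s$.
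So internal bridges correspond to closed proper subterms, as observed in~\cite{Z}.

\subsection{Enumeration}

Let $\ell(n,k)$ be the number of linear terms of size $n$ with $k$ free variables. If such a term
has $a$ applications, it has $a+1$ variable occurrences and $a+1-k\ge0$ abstractions, whence
$n+k=3a+2$. Thus $n-2k=3g+2$ for the integer $g=a-k\ge-1$. Set
\[
t_m=\ell(3m+2,0)\quad(m\ge0),\qquad q_m=t_m/t_{m-1}\quad(m\ge1),
\]
so that $t_0=1$. It is convenient to put $t_{-1}=-\frac12$.

\begin{lemma}\label{lem:graft}
If $n\ge1$, $k\ge0$ and $n-2k=3g+2$ with $g\ge-1$, then
\begin{equation}\label{eq:open}
k!\,\ell(n,k)=2^k(n-2)(n-4)\cdots(n-2k)\,t_g .
\end{equation}
\end{lemma}

\begin{proof}
Mark a free variable $x$ in a linear term of size $n\ge3$. Its parent is not an abstraction, since
that abstraction would be unused. So the parent is $(x\,s)$ or $(s\,x)$. Replace it by $s$, and
remember the subterm $s$ and the side of $x$. Conversely, a fresh variable can be grafted on either
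side of any subterm of a linear term. Hence
\[
k\,\ell(n,k)=2(n-2)\,\ell(n-2,k-1)\qquad(n\ge3,\ k\ge1).
\]
Both sides of~\eqref{eq:open} obey the resulting recurrence, which leaves $g$ unchanged. They agree
when $k=0$, and also when $(n,k)=(1,1)$, by the choice of $t_{-1}$.
\end{proof}

\begin{lemma}\label{lem:growth}
For all $m\ge1$ we have $|q_m-6m|\le1$. Moreover,
\[
S_m:=\sum_{j=1}^{m-1}t_jt_{m-j}=O(t_m/m).
\]
\end{lemma}

\begin{proof}
A closed term of size $3m+5$ is an abstraction or an application of two closed terms.
By~\eqref{eq:open} there are $\ell(3m+4,1)=(6m+4)t_m$ abstractions, so
$t_{m+1}=(6m+4)t_m+\sum_{j=0}^mt_jt_{m-j}$. This gives $q_1=t_1=5$ and
\[
q_{m+1}=6(m+1)+S_m/t_m\qquad(m\ge1).
\]
Suppose that $|q_j-6j|\le1$ for $1\le j\le m$. Then $q_1<\dots<q_m$, so the symmetric sequence
$t_jt_{m-j}$ decreases for $0\le j\le m/2$. Therefore
\[
0\le S_m\le(m-1)t_1t_{m-1}=\frac{5(m-1)}{q_m}\,t_m\le t_m ,
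\]
which completes the induction. The same monotonicity gives, for $m\ge2$,
\[
S_m\le2t_1t_{m-1}+m\,t_2t_{m-2}=O(t_m/m).\qedhere
\]
\end{proof}

\section{Cutting terms and Poisson distributions}

Take a uniform closed linear term of size $3m+2$, with $m\ge1$. Let $I_m$ be its number of
identity-subterms and $B_m$ its number of closed proper subterms. We find the law of $I_m$, and then
show that $B_m$ is rarely different. We write $(x)_k=x(x-1)\cdots(x-k+1)$, and $\dtv$ for total
variation distance.

\subsection{Identity-subterms and loops}

\begin{lemma}\label{lem:moments}
For every $k\ge0$ we have $1-k^2/m\le\E(I_m)_k\le1$.
\end{lemma}

\begin{proof}
Distinct identity-subterms are disjoint. Given a closed term and an ordered list of $k$ of them,
replace them by free variables $x_1,\dots,x_k$. This is a bijection onto linear terms of size
$3m+2-k$ with $k$ labelled free variables, so
\[
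t_m\,\E(I_m)_k=k!\,\ell(3m+2-k,k).
\]
Prefixing $\lambda x_1\dots\lambda x_k$ sends the latter terms injectively to closed terms of size
$3m+2$. This proves the upper bound. The lower bound is trivial for $k>m$. For $k\le m$,
equation~\eqref{eq:open} with $g=m-k$ and Lemma~\ref{lem:growth} give
\[
\E(I_m)_k=\prod_{j=1}^k\frac{2(3m+2-k-2j)}{q_{m+1-j}}
\ge\left(\frac{6(m-k)+4}{6m+1}\right)^{k}\ge\left(1-\frac km\right)^k\ge1-\frac{k^2}m .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:loops}
The number of identity-subterms in closed linear terms, or of loops in rooted trivalent maps,
satisfies $\dtv(I_m,\Poi(1))=O(1/m)$.
\end{theorem}

\begin{proof}
The two probability generating functions differ by
\[
\E u^{I_m}-e^{u-1}=\sum_{k\ge0}\bigl(\E(I_m)_k-1\bigr)\frac{(u-1)^k}{k!}.
\]
The absolute values of the coefficients of $(u-1)^k$ sum to $2^k$. By Lemma~\ref{lem:moments},
\[
\sum_{j\ge0}\left|\Prob(I_m=j)-\frac{e^{-1}}{j!}\right|
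\le\frac1m\sum_{k\ge0}\frac{k^22^k}{k!}=\frac{6e^2}m .\qedhere
\]
\end{proof}

\subsection{Closed proper subterms and internal bridges}

\begin{theorem}\label{thm:bridges}
The number of closed proper subterms in closed linear terms, or of internal bridges in rooted
trivalent maps, satisfies $\dtv(B_m,\Poi(1))=O(1/m)$.
\end{theorem}

\begin{proof}
The difference $B_m-I_m\ge0$ counts closed proper subterms other than $\lambda x.x$. Let $s$ be one
of them, in a term $t$. Its size is $3j+2$ for some $1\le j\le m-1$. Replace $s$ by a fresh variable
$y$ and prefix $\lambda y$, to obtain a closed linear term $t'$ of size $3(m-j)+2$. The pair
$(t',s)$ determines $t$ and the position of $s$ in it. Hence, by Lemma~\ref{lem:growth},
\[
\Prob(B_m\ne I_m)\le\E(B_m-I_m)\le S_m/t_m=O(1/m).
\]
Now apply Theorem~\ref{thm:loops}.
\end{proof}

\begin{corollary}
The numbers of loops and of bridges in a random unrooted trivalent map with $3m$ edges are each
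within $O(1/m)$ of $\Poi(1)$ in total variation.
\end{corollary}

\begin{proof}
Root the map at a uniform half-edge and plant it. The original map has at most $I_m+1$ loops and
$B_m$ bridges. Planting changes neither count unless the root edge is a loop or a bridge, which has
probability at most $\E(I_m+1+B_m)/(3m)=O(1/m)$.
\end{proof}

Theorem~\ref{thm:bridges} also shows that $(e^{-1}+O(1/m))\,t_m$ rooted trivalent maps of size
$3m+2$ have no internal bridge. With the equivalent $t_m\sim\frac3\pi6^mm!$
of~\cite[Theorem~3.3]{BGJ}, this recovers the count $\frac3{e\pi}6^mm!$ found in~\cite{BSZ}.

\section{Ratios of consecutive counts and Gaussian distributions}

The two remaining parameters take their values in one residue class modulo 3. We shall know the
ratio of the probabilities of $k+3$ and $k$, and a single lemma converts this into a limit law.

\subsection{Comparison schema}

\begin{lemma}\label{lem:schema}
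Fix $d\in\{1,2\}$ and a nonincreasing Lipschitz function $f:[0,1]\to\mathbb R$ with $f(0)>0$. For
large $n$, let $X_n$ have support
\[
K_n=\{0\le k\le N_n:\ k\equiv r_n \ (\mathrm{mod}\ 3)\},\qquad n/3\le N_n\le n,
\]
with $\Prob(X_n=k)$ proportional to $w_n(k)/k!$. Suppose that, uniformly for $k,k+3\in K_n$,
\begin{equation}\label{eq:hyp}
\frac{w_n(k+3)}{w_n(k)}=n^df(k/n)+O(n^{d-1}).
\end{equation}
Let $\mu=\mu_n\in[0,n]$ solve $\mu^3=n^df(\mu/n)$. Then~\eqref{eq:meaning} holds with
$a_n=b_n=\mu_n$.
\end{lemma}

\begin{proof}
By monotonicity, $\mu$ exists and is unique for large $n$, and $\mu^3\le f(0)n^d$. So $\mu=o(n)$,
$f(\mu/n)\to f(0)$ and $\mu\to\infty$. Let $k_0$ be the least element of $K_n$ with $k_0\ge\mu$. Put
$h(k)=c_nw_n(k)\mu^{-k}$ on $K_n$, with $c_n$ chosen so that $h(k_0)=1$, and put $h=0$ elsewhere.
By~\eqref{eq:hyp},
\[
\frac{h(k+3)}{h(k)}=\frac{f(k/n)}{f(\mu/n)}+O(1/n).
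\]
This has two consequences.
\begin{enumerate}
\item[(a)] As $f$ is nonincreasing, each step away from $k_0$, in either direction, multiplies $h$
by at most $1+O(1/n)$. There are at most $n$ steps, so $h$ is bounded uniformly in $n$.
\item[(b)] Fix $A>0$. As $f$ is Lipschitz, each of the $O(\sqrt\mu)$ steps from $k_0$ to a point
$k\equiv r_n$ with $|k-\mu|\le A\sqrt\mu$ multiplies $h$ by $1+O(\sqrt\mu/n)$. So
$h(k)=1+O(\mu/n)\to1$ uniformly for these $k$.
\end{enumerate}

Let $Y$ be a $\Poi(\mu)$ variable conditioned on $Y\equiv r_n\pmod3$, and let $Z=(Y-\mu)/\sqrt\mu$.
By construction,
\[
\Prob(X_n=k)=h(k)\,\Prob(Y=k)\big/\E h(Y).
\]
Averaging over cube roots of unity gives $\sum_{k\equiv r_n}y^k/k!=\frac13e^y+O(e^{-y/2})$ for
$y\ge0$. Hence, for each real $x$,
\[
\E e^{xZ}\sim\exp\bigl(\mu(e^{x/\sqrt\mu}-1)-x\sqrt\mu\bigr)\to e^{x^2/2}.
\]
In particular $Z$ is tight, so (a) and (b) give $\E(h(Y)-1)^2\to0$. Since $\E e^{2xZ}$ is bounded,
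the Cauchy--Schwarz inequality yields
\[
\E e^{x(X_n-\mu)/\sqrt\mu}=\frac{\E\bigl[h(Y)e^{xZ}\bigr]}{\E h(Y)}\to e^{x^2/2}.
\]
Convergence of moment generating functions for all real $x$ implies convergence in
law~\cite{C}. The bounded exponential moments give uniform integrability of all powers, so the mean
and variance converge too.
\end{proof}

\subsection{Distribution of degree 1 vertices and of free variables}

\begin{theorem}\label{thm:free}
The number of free variables in linear terms of size $n$, and the number of vertices of degree 1 in
rooted or unrooted $(1,3)$-maps with $n$ edges, satisfy~\eqref{eq:meaning} with $a_n=b_n=\alpha_n$.
\end{theorem}

\begin{proof}
For terms, take $w_n(k)=k!\,\ell(n,k)$. By Lemma~\ref{lem:graft} the support consists of all
$k\equiv2-n\pmod3$ with $0\le k\le(n+1)/2$. Write $s=n-2k=3g+2$. If $k+3$ is also in the support,
then $g\ge1$ and~\eqref{eq:open} gives
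\[
\frac{w_n(k+3)}{w_n(k)}=8(s-2)(s-4)(s-6)\,\frac{t_{g-2}}{t_g}=2s+O(1).
\]
Indeed, for $g\ge2$ we have $t_g/t_{g-2}=q_gq_{g-1}=4s^2(1+O(1/s))$ by Lemma~\ref{lem:growth}, and
for $g=1$ we have $s=5$ and the ratio is $12/5$. So Lemma~\ref{lem:schema} applies with $d=1$ and
$f(x)=2-4x$. The equation $\mu^3=2n-4\mu$ gives $\mu=\alpha_n+o(1)$.

The bijection transfers the result to leaf-rooted maps. Planting transfers it to half-edge-rooted
maps, and hence to unrooted maps. Neither the root leaf nor the shift of size matters, as
$\alpha_{n\pm2}=\alpha_n+o(1)$.
\end{proof}

\subsection{Distribution of degree 2 vertices and of unused abstractions}

\begin{theorem}\label{thm:unused}
Let $X_n$ be the number of unused abstractions in closed affine terms of size $n$, or the number of
vertices of degree 2 in rooted or unrooted $(2,3)$-maps with $n$ edges. Then~\eqref{eq:meaning}
holds with $a_n=\beta_n-\alpha_n/3$ and $b_n=\beta_n$. In particular,
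$\E X_n\sim\Var X_n\sim\beta_n$ and
\[
\frac{X_n-\E X_n}{\sqrt{\Var X_n}}\toD\Nor(0,1),\qquad
\frac{X_n-\beta_n}{\sqrt{\beta_n}}\toD\Nor\Bigl(-\frac{\sqrt2}3,1\Bigr).
\]
\end{theorem}

\begin{proof}
Erasing the $k$ unused abstractions of a closed affine term leaves a closed linear term, of size
$n-k=3g+2$ with $g\ge0$. To undo this, distribute $k$ abstractions freely above its $n-k$ nodes. So
there are $\binom{n-1}kt_g$ such affine terms.

Similarly, plant a half-edge-rooted $(2,3)$-map and smooth out its $k$ vertices of degree 2. This
leaves a rooted trivalent map with $3g+2$ edges, where $n-k=3g$ and $g\ge0$. To undo this,
distribute $k$ vertices freely on its $3g+1$ non-root edges. So there are $\binom nkt_g$ such maps.

Let $w_n(k)$ be $k!$ times either count. Put $s=n-1-k$ in the first case and $s=n-k$ in the second.
If $k+3$ is in the support, then $g\ge1$ and $q_g=2s+O(1)$ by Lemma~\ref{lem:growth}. In both cases,
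\[
\frac{w_n(k+3)}{w_n(k)}=\frac{s(s-1)(s-2)}{q_g}=\frac{(n-k)^2}2+O(n).
\]
So Lemma~\ref{lem:schema} applies with $d=2$ and $f(x)=(1-x)^2/2$. As $\beta_n^3=n^2/2$, the
equation for $\mu$ gives
\[
\mu=\beta_n\Bigl(1-\frac\mu n\Bigr)^{2/3}=\beta_n-\frac{2\beta_n^2}{3n}+O(1)
=\beta_n-\frac{\alpha_n}3+O(1).
\]
The last assertion follows from $\alpha_n=\sqrt{2\beta_n}$.
\end{proof}

This completes the proof of Table~\ref{tab}. The next remark is not needed for the statements
of~\cite{BSZ}; it covers the other natural notion of a random unrooted map.

\begin{remark}\label{rem:sym}
The results remain true when all isomorphism classes are equally likely, because symmetric maps are
rare. Describe a map with $n$ edges and degrees at most 3 by its vertex and edge permutations on
half-edges, and suppose it has an automorphism of prime order $p$. This automorphism has
$M=2n/p\le n$ orbits. On them the two permutations induce a transitive pair, with cycles of length
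at most 3 and 2 respectively.

At most $2^MM!/\lceil M/i\rceil!$ permutations of $M$ points have no cycle longer than $i$: write
the cycles in any order, and record the resulting word and its cuts. A transitive pair has at least
$(M-1)!$ distinct relabellings. So there are at most $e^{O(n)}n^{n/6}$ induced pairs up to
isomorphism. Each has at most $p^{2M}=e^{O(n)}$ lifts, since a lift is given by two shifts in
$\mathbb Z/p\mathbb Z$ for each orbit. Summing over $p$ leaves at most $e^{O(n)}n^{n/6}$ symmetric
maps.

Each of our three families has at least $e^{-O(n)}n^{n/3}$ members of each admissible size, by the
formulas above with $k\le2$ and $t_g\ge g!$. The two random models therefore differ by at most
$e^{O(n)}n^{-n/6}$ in total variation. As all parameters are at most $2n$, this affects none of our
limit laws, error bounds or moment estimates.
\end{remark}

\section{Conclusion and future directions}

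All four laws reduce to the estimate $t_m/t_{m-1}=6m+O(1)$, once the parameter is removed from the
term in a reversible way. The method gives some further information at no cost.

First, the proof of Lemma~\ref{lem:moments} shows that $\E(I_m)_k=\Prob(H_m\ge k)$, where $H_m$ is
the number of initial abstractions of the random term. These are also the factorial moments of the
number of fixed points of a uniform permutation of $H_m$ points, so the two laws agree exactly. It
would be interesting to have a direct bijection explaining this.

Second, the proof of Lemma~\ref{lem:schema} shows that $\dtv(X_n,Y)\to0$. Thus the Poisson
approximation suggested in~\cite{BSZ} holds in total variation, provided one conditions on the
residue modulo 3. Determining the exact rate of this approximation is a natural next step.

\end{document}
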